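\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\qand}{\quad\textrm{and}\quad}

\begin{document}

\title{A packing proof of multiple transverse recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the multiple transverse recurrence theorem of Bj\"orklund, Hartnick and Karasik, in its general form, from a single volume count. The proof uses neither intersection measures nor Poincar\'e's recurrence theorem. It also shows that the return time set need not be a uniform approximate lattice: it suffices that its cube does not accumulate at the identity.
\end{abstract}

\keywords{Cross sections, transverse measures, approximate lattices}
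\subjclass[2010]{Primary: 37A15; Secondary: 37B20, 52C23}

\maketitle

\section{Introduction}

For a probability measure preserving action of a non-compact group, a typical point of a cross section returns to the cross section infinitely often. Several independently chosen points, however, need not have any common return time other than the identity. Bj\"orklund, Hartnick and Karasik \cite{BHK} proved that, under a commensurability condition, they do return simultaneously, and arbitrarily close to their initial positions. This is called \emph{multiple transverse recurrence}. The purpose of this article is to give a short proof of their theorem by the pigeonhole principle.

Throughout, $G$ is a non-compact unimodular locally compact second countable (lcsc) group with Haar measure $m_G$. A set $A$ \emph{does not accumulate at $e$} if $A\cap U\subset\{e\}$ for some identity neighbourhood $U$.

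\subsection{A motivating example}

Let $G$ act by $g.Q:=Qg^{-1}$ on its non-empty closed subsets, equipped with the Chabauty--Fell topology. Given such a subset $P$, let $\Omega_P^\times$ be its orbit closure and put $\cT_P:=\{Q\in\Omega_P^\times : e\in Q\}$. If $PP^{-1}$ does not accumulate at $e$, then an invariant probability measure on $\Omega_P^\times$ induces a finite \emph{transverse measure} $\nu_o$ on $\cT_P$, defined by \eqref{Campbell} below. Suppose that such a measure is given.

\begin{theorem}[Recurrence of point sets]\label{ThmHull}
If $(PP^{-1})^3$ does not accumulate at $e$, then for every $r\geq 1$ and $\nu_o^{\otimes r}$-almost every $(Q_1,\dots,Q_r)$, the set $Q_1\cap\dots\cap Q_r$ contains a sequence $g_n\to\infty$ with $g_n.Q_i\to Q_i$ for all $i$.
\end{theorem}

This contains \cite[Theorem 1.1]{BHK}, where $PP^{-1}$ is also required to be relatively dense.

\subsection{A general setting}\label{SecSetting}

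Consider a Borel action of a unimodular lcsc group $H$ on a standard Borel space $X$. A Borel set $Z\subset X$ is a \emph{separated cross section} if $H.Z=X$ and its \emph{return time set} $\{h : h.Z\cap Z\neq\emptyset\}$ does not accumulate at $e$. The \emph{transverse measure} of a finite invariant measure $\mu$ on $X$ is the finite measure $\nu$ on $Z$ such that, for all Borel functions $f\geq 0$ on $H\times Z$,
\begin{equation}\label{Campbell}
\mu(S_Hf)=(m_H\otimes\nu)(f),\qquad\text{where}\quad S_Hf(x):=\sum_{\substack{(h,z)\in H\times Z\\ h.z=x}}f(h,z).
\end{equation}

Now let $X_1,\dots,X_r$ be Polish spaces with Borel $G$-actions and invariant probability measures $\mu_i$. Let $Z_i\subset X_i$ be separated cross sections with return time sets $\Lambda_i$ and transverse measures $\nu_i$. Put
\[
H:=G\times\dots\times G,\quad X:=\prod_{i=1}^r X_i,\quad Z:=\prod_{i=1}^r Z_i,\quad \mu:=\bigotimes_{i=1}^r\mu_i,\quad \nu:=\bigotimes_{i=1}^r\nu_i .
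\]
The group $H$ acts on $X$ coordinatewise, and \emph{we identify $G$ with the diagonal subgroup of $H$}. The set of common return times of $z=(z_1,\dots,z_r)\in Z$ is
\[
R(z):=\{g\in G : g.z_i\in Z_i\text{ for all }i\}.
\]
Following \cite{BHK}, we call $Y:=G.Z$ the \emph{intersection space}. With $N_k:=\{h\in H : h_k=e\}$, we call $Z_1,\dots,Z_r$ \emph{commensurable} if for each $k$ the set $\{u\in N_k : u.Y\cap Y\neq\emptyset\}$ does not accumulate at $e$.

\begin{theorem}[Multiple transverse recurrence]\label{ThmMain}
Assume one of the following:
\begin{itemize}
\item[(a)] $Z_1,\dots,Z_r$ are commensurable.
\item[(b)] There is a set $\Theta\subset G$, not relatively compact, such that none of the sets $\Theta\Lambda_i\Theta^{-1}$ accumulates at $e$.
\end{itemize}
Then for $\nu$-almost every $z\in Z$ there are $g_n\in R(z)$ such that $g_n\to\infty$ and $g_n.z_i\to z_i$ for all $i$.
\end{theorem}

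Case (a) is the general form of the recurrence theorem, \cite[Theorem 1.10]{BHK}. Case (b) leads to the following strengthening of \cite[Theorem 1.5]{BHK}.

\begin{corollary}\label{CorCube}
Suppose that all $(X_i,\mu_i,Z_i)$ are copies of one system with return time set $\Lambda$. If $\Lambda^3$ does not accumulate at $e$, for instance if $\Lambda$ is a uniform approximate lattice, then the conclusion of Theorem \ref{ThmMain} holds for every $r$.
\end{corollary}

The hypothesis of the corollary does not imply commensurability, as the base point in $\mathrm{SL}_2(\mathbb R)/\mathrm{SL}_2(\mathbb Z)$ shows \cite[Example 7.3]{BHK}.

\subsection{Establishing recurrence by packing}

The proof in \cite{BHK} first constructs a finite invariant measure on $Y$ with transverse measure $\nu$, by restriction in stages. It then applies Poincar\'e recurrence to this measure and transfers the result to $Z$ by projecting a conull set. Uniform approximate lattices are reached through a separate commensurability criterion. Avraham-Re'em, Bj\"orklund and Cullman \cite{ABC} have since extended intersection measures to locally integrable cross sections, and have shown that those of order two are finite for all cut-and-project actions.

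Our proof needs none of these three steps. If the action map is at most $n$-to-one on $T\times B\subset H\times Z$, then \eqref{Campbell} gives $m_H(T)\nu(B)\leq n$. We take for $T$ a thin tube of infinite volume along the diagonal. Either hypothesis of Theorem \ref{ThmMain} ensures that all overlaps in $T.B$ come from common return times. A set whose points have at most $n$ common returns to it must therefore be null.

The counting principle is Blichfeldt's \cite{Bl}. Related counts have been used for Meyer sets by Guih\'eneuf and Joly \cite{GJ} and on hulls by Machado \cite[Section 3]{Ma}. We use it in the manner of the classical proof that a stationary point process is almost surely empty or infinite (see \cite{LP}). Working in $H$ and thickening $Y$ in the direction of $N_k$ are ideas from \cite{BHK}. An abelian version of the disjointness argument in case (b) appears in work of Bj\"orklund and Fish \cite[Section 2.1]{BF}.

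\subsection{Intersection measures and densities}

Although they play no role in our proof of recurrence, we also prove the two companion results \cite[Theorems 1.8 and 1.11]{BHK}. Here, and in Lemma \ref{LemComm}, we only shorten the original arguments. Convenient sequences are recalled in Subsection \ref{SecDensity}.

\begin{theorem}[Intersection measure and positive density]\label{ThmMeasure}
Let $Z_1,\dots,Z_r$ be commensurable.
\begin{itemize}
\item[(i)] There is exactly one finite $G$-invariant measure $\sigma$ on $Y$ with transverse measure $\nu$. If every $\mu_i$ is ergodic, then $\sigma/\sigma(Y)$ is a joining of $\mu_1,\dots,\mu_r$.
\item[(ii)] If $(G_t)$ is a convenient sequence, then for $\nu$-almost every $z$,
\[
\liminf_{t\to\infty}\frac{|R(z)\cap G_t|}{m_G(G_t)}>0 .
\]
\end{itemize}
\end{theorem}

\subsection{Structure of the paper}

Section \ref{SecTransverse} justifies the definition \eqref{Campbell}. Theorem \ref{ThmMain} is proved in Section \ref{SecRecurrence}, and Theorem \ref{ThmMeasure}, independently, in Section \ref{SecIntersection}. In Section \ref{SecLattices} we deduce Corollary \ref{CorCube}, Theorem \ref{ThmHull} and the twisted versions for uniform approximate lattices. No result of \cite{BHK} is used in the proofs.

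\section{Transverse measures}\label{SecTransverse}

This section contains standard material; in Palm theory, \eqref{Campbell} is known as the refined Campbell formula \cite{LP}. For measurability we use the Lusin--Novikov theorem \cite[18.10 and 15.2]{Ke}: \emph{if a Borel map between standard Borel spaces has countable fibres, then its domain is a countable disjoint union of Borel sets, each of which is mapped Borel isomorphically onto a Borel set.}

\subsection{Existence}

Let $Z$ be a separated cross section for an arbitrary unimodular lcsc group $H$. If $V$ is a small open identity neighbourhood, then the action map $H\times Z\to X$ is injective on each set $hV\times Z$. Hence its fibres are countable, and they are of bounded size on $K\times Z$ for compact $K$. In particular, each set $\{h : h.x\in Z\}$ is locally finite. By Lusin--Novikov, the action map sends Borel sets to Borel sets, it maps some Borel set bijectively onto $X$, and $S_Hf$ is Borel for every Borel $f\geq0$.

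If $\mu$ is finite and invariant, then $D\mapsto\mu(S_H\chi_D)$ is a measure on $H\times Z$ which is finite on the sets $K\times Z$ and invariant under left translations. By uniqueness of Haar measure, its value on $A\times B$ has the form $m_H(A)\nu(B)$, for a unique finite measure $\nu$. This gives \eqref{Campbell}. Since $S_H1\geq1$, we have $\nu\neq0$ whenever $\mu\neq0$.

\subsection{Products}

From now on we use the product notation of Subsection \ref{SecSetting}. The return time set of $Z$ in $H$ is $\Lambda_1\times\dots\times\Lambda_r$, so $Z$ is a separated cross section for $H$. Both sides of \eqref{Campbell} factor when $f=f_1\otimes\dots\otimes f_r$, so the transverse measure of $\mu$ is indeed $\nu$.

Finally, $(u,g)\mapsto ug$ is a homeomorphism $N_k\times G\to H$. By Fubini's theorem and right-invariance of $m_G$, it carries $m_{N_k}\otimes m_G$ to $m_H$, where $m_{N_k}$ and $m_H$ are products of copies of $m_G$.

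\section{Multiple transverse recurrence}\label{SecRecurrence}

In this section we prove Theorem \ref{ThmMain}. Call a Borel set $T\subset H$ a \emph{tube} if $m_H(T)=\infty$ and, for all $s,t\in T$,
\begin{equation}\label{Tube}
s.Z\cap t.Z\neq\emptyset\quad\Longrightarrow\quad s^{-1}t\in G .
\end{equation}

\subsection{The packing lemma}

\begin{lemma}\label{LemPacking}
Suppose that a tube exists, and let $B\subset Z$ be Borel. Then for $\nu$-almost every $z\in B$ there are infinitely many $g\in G$ with $g.z\in B$.
\end{lemma}

\begin{proof}
The number of such $g$ is $S_H\chi_{G\times B}(z)$, so the set $B_n$ of those $z\in B$ for which it is at most $n$ is Borel. Let $T$ be a tube and fix $(t,z)\in T\times B_n$. If $(s,z')\in T\times B_n$ and $s.z'=t.z$, then $g:=s^{-1}t$ lies in $G$ by \eqref{Tube}, and $g.z=z'\in B$. There are at most $n$ such elements $g$, and $g$ determines $(s,z')=(tg^{-1},g.z)$. Thus $S_H\chi_{T\times B_n}\leq n$ everywhere, and \eqref{Campbell} yields
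\[
m_H(T)\,\nu(B_n)\leq n .
\]
Since $m_H(T)=\infty$, every $B_n$ is a null set.
\end{proof}

\subsection{Proof of Theorem \ref{ThmMain}}

We first exhibit a tube in each case.

\smallskip
(a) Choose an open identity neighbourhood $W\subset N_1$ so small that the sets $w.Y$, $w\in W$, are pairwise disjoint. The open set $T:=WG$ has measure $m_{N_1}(W)m_G(G)=\infty$. If $wg.Z$ meets $w'g'.Z$, then $w.Y$ meets $w'.Y$, so $w=w'$ and \eqref{Tube} holds.

\smallskip
(b) Choose a relatively compact open identity neighbourhood $V\subset G$ with $V^{-1}V\cap\Theta\Lambda_i\Theta^{-1}\subset\{e\}$ for all $i$. Put $W:=V\times\dots\times V$ and $T:=W\Theta$. Since $\Theta$ is not relatively compact, the open set $T$ contains infinitely many disjoint right translates of $W$, so $m_H(T)=\infty$. If $w\theta.Z$ meets $w'\theta'.Z$, then $w_i^{-1}w_i'\in\theta\Lambda_i\theta'^{-1}$ for all $i$. So again $w=w'$ and \eqref{Tube} holds.

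\smallskip
Now apply Lemma \ref{LemPacking} to each member of a countable base for the topology of $Z$. For all $z$ outside a single null set, every neighbourhood of $z$ contains $g.z$ for infinitely many $g\in R(z)$. Hence there are distinct $g_n\in R(z)$ with $g_n.z\to z$. As $R(z)$ is locally finite, $g_n\to\infty$. \qed

\section{Intersection spaces}\label{SecIntersection}

In this section we prove Theorem \ref{ThmMeasure}, so we assume that $Z_1,\dots,Z_r$ are commensurable. The set $Y$ is Borel, and $Z$ is a separated cross section for the $G$-action on $Y$. Section \ref{SecTransverse} therefore applies to this action and its operator $S_G$.

\subsection{The intersection measure}

\begin{proof}[Proof of Theorem \ref{ThmMeasure}(i)]
Fix $k$ and a compact identity neighbourhood $W\subset N_k$ such that the action map $W\times Y\to X$ is injective. Define a finite measure on $Y$ by
\[
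\sigma(A):=\mu(W.A)/m_{N_k}(W).
\]
Given a Borel function $f\geq0$ on $G\times Z$, put $F(ug,z):=\chi_W(u)f(g,z)$ for $u\in N_k$ and $g\in G$. Then $S_HF$ vanishes outside $W.Y$, and $S_HF(w.y)=S_Gf(y)$ for $w\in W$ and $y\in Y$. Applying \eqref{Campbell} to $F$ and dividing by $m_{N_k}(W)$, we get
\begin{equation}\label{CampbellY}
\sigma(S_Gf)=(m_G\otimes\nu)(f).
\end{equation}
At most one measure satisfies \eqref{CampbellY}. Indeed, if the Borel set $D\subset G\times Z$ is mapped bijectively onto $Y$, then $\chi_A=S_Gf$ for $f(g,z):=\chi_D(g,z)\chi_A(g.z)$. Thus $\sigma$ does not depend on $k$ or $W$. It is also $G$-invariant, because its translates satisfy \eqref{CampbellY} by left-invariance of $m_G$. This proves existence and uniqueness, and $\sigma\neq0$ since $\nu\neq0$.

As $W$ does not move the $k$th coordinate, the $k$th marginal of $\sigma$ is at most $\mu_k/m_{N_k}(W)$. This marginal is invariant, so it is a multiple of $\mu_k$ if $\mu_k$ is ergodic.
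\end{proof}

\subsection{Positivity of lower densities}\label{SecDensity}

A \emph{convenient sequence} \cite[Definition 6.1]{BHK} is a family $(G_t)$ of relatively compact Borel sets in $G$ subject to several requirements. We need only the following ones.
\begin{itemize}
\item[(C1)] For some $\delta>0$ and some relatively compact open identity neighbourhood $V$, we have $V^{-1}G_{t-\delta}\subset G_t$ for large $t$, and $\liminf_{t}m_G(G_{t-\delta})/m_G(G_t)>0$.
\item[(C2)] For every bounded Borel function $\varphi$ on a standard Borel $G$-space, the limit
\[
\overline\varphi(y):=\lim_{t\to\infty}\frac1{m_G(G_t)}\int_{G_t}\varphi(g.y)\,dm_G(g)
\]
is a Borel function with Borel domain. For every ergodic invariant probability measure $\eta$, it exists and equals $\eta(\varphi)$ on a $G$-invariant $\eta$-conull Borel set.
\end{itemize}
We also use ergodic decomposition \cite{Va}: \emph{every invariant probability measure on a standard Borel $G$-space is an integral of ergodic invariant probability measures.}

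\begin{proof}[Proof of Theorem \ref{ThmMeasure}(ii)]
Let $\varphi:=\chi_{V.Z}$ on $Y$, and let $B$ be the Borel set of those $z\in Z$ for which $\overline\varphi(z)$ is zero or undefined. Countably many translates of $V.Z$ cover $Y$, so $\eta(\varphi)>0$ for every ergodic invariant probability measure $\eta$ on $Y$. The invariant $\eta$-conull set in (C2) therefore misses $B$, and hence misses $G.B$. By ergodic decomposition $\sigma(G.B)=0$, and \eqref{CampbellY} with $f=\chi_{G\times B}$ gives $\nu(B)=0$.

Let $z\in Z\setminus B$. We have $\varphi(g.z)=1$ exactly when $g\in VR(z)$, so for large $t$, by (C1),
\[
\int_{G_{t-\delta}}\varphi(g.z)\,dm_G(g)=m_G\big(G_{t-\delta}\cap VR(z)\big)\leq m_G(V)\,|R(z)\cap G_t| .
\]
Divided by $m_G(G_t)$, the left-hand side has positive lower limit, by (C1) and because $\overline\varphi(z)>0$.
\end{proof}

\section{Application to approximate lattices and point sets}\label{SecLattices}

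A \emph{uniform approximate lattice} \cite{BH} is a symmetric uniformly discrete set $\Lambda\subset G$ containing $e$ such that $G=K\Lambda$ and $\Lambda^2\subset F\Lambda$ for some compact $K$ and finite $F$. Each power $\Lambda^p\subset F^{p-1}\Lambda$ is then locally finite, and so does not accumulate at $e$.

\subsection{Recurrence without cocompactness}

\begin{proof}[Proof of Corollary \ref{CorCube}]
For $r=1$ the group $N_1$ is trivial, so Theorem \ref{ThmMain}(a) applies. Since $\nu_1\neq0$, it shows that $\Lambda$ is not relatively compact. For general $r$, condition (b) now holds with $\Theta:=\Lambda=\Lambda^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmHull}]
The space $\Omega_P^\times$ is lcsc, hence Polish, and $g.Q\in\cT_P$ if and only if $g\in Q$. Thus $\cT_P$ meets every orbit, its return time set $\Lambda$ is the union of its members, and $R(Q_1,\dots,Q_r)=Q_1\cap\dots\cap Q_r$. Suppose that $Q=\lim Ph_n^{-1}$ contains $e$ and $g$. Then there are $p_n,q_n\in P$ with $p_nh_n^{-1}\to g$ and $q_nh_n^{-1}\to e$, whence $p_nq_n^{-1}\to g$. So $\Lambda^3$ lies in the closure of $(PP^{-1})^3$, which does not accumulate at $e$, and Corollary \ref{CorCube} applies.
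\end{proof}

\subsection{Commensurability and twisted versions}

The next lemma is needed only to apply Theorem \ref{ThmMeasure} to uniform approximate lattices. With $\Theta=\bigcap_i\Lambda_i$ it gives the criterion \cite[Theorem 1.9]{BHK}.

\begin{lemma}\label{LemComm}
Suppose that $G=K\Theta$ with $K$ compact, and that none of the sets $\Theta\Lambda_i\Lambda_k\Theta^{-1}$ with $i\neq k$ accumulates at $e$. Then $Z_1,\dots,Z_r$ are commensurable.
\end{lemma}

\begin{proof}
Let $u\in N_k$, and suppose that $ug'.Z$ meets $g.Z$ for some $g,g'\in G$. Then $\lambda_i:=g^{-1}u_ig'\in\Lambda_i$ for all $i$. Write $g=c\theta$ with $c\in K$ and $\theta\in\Theta$. Since $u_k=e$,
\[
c^{-1}u_ic=\theta\lambda_i\lambda_k^{-1}\theta^{-1}\in\Theta\Lambda_i\Lambda_k\Theta^{-1}.
\]
As $u\to e$, the left-hand side tends to $e$ uniformly in $c\in K$. Hence $u=e$ whenever $u$ is sufficiently close to $e$.
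\end{proof}

Finally, consider one system $(X_o,\mu_o,Z_o)$ whose return time set $\Lambda$ is a uniform approximate lattice, and let $\gamma_1,\dots,\gamma_r$ lie in the group generated by $\Lambda$. Let $g\in G$ act on the $i$th copy of $X_o$ as $\gamma_i^{-1}g\gamma_i$. By unimodularity this does not change the transverse measure, and $\Lambda_i=\gamma_i\Lambda\gamma_i^{-1}$ lies in a power of $\Lambda$. Condition (b) and the hypothesis of Lemma \ref{LemComm} thus hold with $\Theta=\Lambda$, and Theorems \ref{ThmMain} and \ref{ThmMeasure} apply with
\[
R(z)=\bigcap_{i=1}^r\gamma_i\{g\in G : g.z_i\in Z_o\}\gamma_i^{-1},
\]
where the dot refers to the original action. This gives the twisted recurrence and density theorem \cite[Theorem 9.2]{BHK} and, when all $\gamma_i=e$, also \cite[Theorems 1.4 and 1.6]{BHK}.

\end{document}
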